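# Group Feedback Vertex Set from Menger's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cygan, Pilipczuk and Pilipczuk proved that Group Feedback Vertex Set can be solved in time $O^*(2^{O(k\log k)})$ and polynomial space, even when the group is given by an oracle. We give a short proof whose only external ingredient is Menger's theorem. The algorithm walks along one non-null cycle, records the $O(k)$ vertices at which a maximum flow value increases, and branches on deleting one of them or a vertex of a known solution.

## 1. Introduction

Let $\Sigma$ be a group, not necessarily abelian. A *labelled graph* is an undirected graph $G$ in which each edge $uv$ carries labels $\Lambda(u,v)=\Lambda(v,u)^{-1}\in\Sigma$. A cycle is *null* if the product of the labels along it is $1$, and *non-null* otherwise. This does not depend on the starting point or direction, since changing them only conjugates or inverts the product. A *feedback set* is a set of vertices meeting every non-null cycle. Group Feedback Vertex Set (GFVS) asks for a feedback set of size at most $k$.

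The group is given by a polynomial-time oracle for the identity, products, inverses and equality. We assume that $G$ has no loops, since a null loop can be discarded and a vertex with a non-null loop must be deleted. The notation $O^*$ hides factors polynomial in the input size.

**Theorem.** *GFVS can be solved deterministically in time $O^*((3k+2)^k)$ and polynomial space.*

As $(3k+2)^k=2^{O(k\log k)}$, this is the main theorem of Cygan, Pilipczuk and Pilipczuk [2], in the same oracle model.

### Previous results

Guillemot [3] solved GFVS in time $O^*(2^{O(k\log|\Sigma|)})$. We know of two approaches that remove the dependence on $|\Sigma|$.

*Reduction to Multiway Cut.* The proof in [2] uses iterative compression and guesses which part of the old solution is deleted. It then applies a flow-based reduction rule and proves an $O(k^5)$ bound on the number of path labels between two vertices of the old solution. Finally it enumerates forests and group assignments on the old solution, and calls a fixed-parameter algorithm for Multiway Cut on each. Kim, Masařík, Pilipczuk, Sharma and Wahlström [6] adapt this approach to the weighted problem.

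*Half-integral relaxations.* Iwata, Wahlström and Yoshida [4] obtained time $O^*(4^k)$, the best dependence on $k$ that we know of. Wahlström, and Lee and Wahlström [8], extended this to biased graphs. Iwata, Yamaguchi and Yoshida [5] reduced the cost to $O(4^k k|E(G)|)$ elementary and group operations. These proofs need half-integrality and persistence of a linear program with exponentially many constraints. They also need to solve that program, either through a separation oracle or by a special augmenting algorithm for half-integral packings.

### What is new

The contribution is the proof; the algorithms of [4, 5, 8] remain faster. We derive the theorem from one lemma, which we prove using only disjoint paths in an ordinary graph.

**Lemma.** *Given a labelled graph $G$ with a non-null cycle, a feedback set $Z$ and an integer $k\ge 0$, one can compute in polynomial time a set $K\subseteq V(G)$ with $|K|\le k+2|Z|$ and the following property. If $G$ has a feedback set of size at most $k$, then it has one of size at most $k$ that meets $K$.*

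The proof needs no Multiway Cut algorithm, linear programming, important separators or reduction rules. The algorithm never guesses a group element, and its only branching step is to delete a vertex.

Several ingredients are borrowed, and all are proved here in the form we need. Iterative compression is due to Reed, Smith and Vetta [10]. The facts in Section 2 are standard; see [3]. Splitting a vertex according to the labels on its edges appears in related forms in [2, 7]. The exchange in Step 4 adapts Marx's pushing argument [9] and the principle of Chen, Liu and Lu [1] for Multiway Cut: a neighbour of the source need not be deleted if absorbing it leaves the minimum cut unchanged.

Two observations make this principle apply directly to GFVS. First, after splitting the vertices of $Z$, the relevant flow is at most $k+|Z|$, however many copies were created. Second, the exchange may delete vertices of $Z$, because we put all of $Z$ into $K$.

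## 2. Preliminaries

An *$A$–$T$ path* is any path that starts in $A$ and ends in $T$. A single vertex of $A\cap T$ counts as one. *Disjoint* means vertex-disjoint.

**Menger's theorem** (see [11, Chapter 9]). *The maximum number of disjoint $A$–$T$ paths equals the minimum size of a vertex set meeting all $A$–$T$ paths. This number can be computed in polynomial time.*

An *assignment* $\lambda$ maps vertices to $\Sigma$. It *satisfies* the edge $uv$ if $\lambda(v)=\lambda(u)\Lambda(u,v)$, and *violates* it otherwise. This condition is symmetric in $u$ and $v$. Multiplying labels along a path gives two facts.

* **(F1)** If two assignments satisfy all edges of a connected graph and agree at one vertex, they agree everywhere.
* **(F2)** If an assignment satisfies all edges of a cycle other than $e$, then it satisfies $e$ if and only if the cycle is null.

We can satisfy all edges of a forest by choosing any value at one vertex of each tree and propagating it. Doing this on a maximal forest of a graph and using (F2) gives a third fact.

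* **(F3)** A labelled graph has no non-null cycle if and only if some assignment satisfies all its edges. The value of that assignment at one vertex can be prescribed, and the condition can be tested in polynomial time.

## 3. Proof of the lemma

Steps 1 and 2 construct $K$ in polynomial time. Steps 3 and 4 prove that it has the required property.

### Step 1. Split the vertices of $Z$

Take a maximal forest of $G-Z$ and extend it to a maximal forest $F$ of $G$. Let $\psi$ be an assignment satisfying all edges of $F$. By (F2), $\psi$ satisfies all edges of $G-Z$, so every violated edge has an end in $Z$.

By (F3), some edge is violated. Let $P=p_1p_2\dots p_m$ be the path in $F$ between its ends, with $p_1\in Z$. By (F2), this edge and $P$ form a non-null cycle. Hence **every feedback set meets $P$.**

Build a labelled graph $H$ from $G$ as follows. Write each violated edge as $uz$ with $z\in Z$, choosing either end as $z$ if both are in $Z$, and put $g=\psi(u)\Lambda(u,z)$. Detach the edge from $z$ and attach it, with the same labels, to a new *copy* $z_g$ of $z$. Edges that give the same pair $(z,g)$ use the same copy. Set $\psi(z_g)=g$, and note that $g\ne\psi(z)$.

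Let $T$ consist of $Z$ and all the copies. Let $\pi:V(H)\to V(G)$ send each copy $z_g$ to $z$ and fix all other vertices. Then $P$ is still a path in $H$, and by construction:

* **(a)** $\psi$ satisfies every edge of $H$;
* **(b)** for each $z\in Z$, the values of $\psi$ on $\pi^{-1}(z)$ are distinct.

### Step 2. Record where the flow increases

Let $A_i$ consist of $p_1,\dots,p_i$ and all their neighbours in $H$. Let $f(i)$ be the maximum number of disjoint $A_i$–$T$ paths in $H$. Since $p_1\in T$ and the sets $A_i$ grow,
$$1\le f(1)\le f(2)\le\dots\le f(m).$$
Define
$$K=Z\cup\{\,p_{i+1} : 1\le i<m,\ \ f(i)<f(i+1),\ \ f(i)\le k+|Z|\,\}.$$
The indices $i$ in this definition have distinct values $f(i)\in\{1,\dots,k+|Z|\}$. Hence $|K|\le k+2|Z|$.

### Step 3. Choose an extremal solution

Call a feedback set of size at most $k$ a *solution*. Suppose for a contradiction that solutions exist but all of them avoid $K$. Choose a solution $X$ whose first vertex on $P$ is as late as possible, and call that vertex $p_{i+1}$. Here $i\ge1$, because $p_1\in Z\subseteq K$.

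By (F3), there is an assignment $\lambda$ that satisfies all edges of $G-X$ and has $\lambda(p_1)=\psi(p_1)$. Since $X$ avoids $Z$, the assignment $\lambda\circ\pi$ is defined on $H-X$ and satisfies all its edges. Let $C$ be the vertex set of the component of $H-X$ containing $p_1$. By (a) and (F1),
$$\lambda(\pi(w))=\psi(w)\qquad\text{for all }w\in C. \tag{1}$$
By (b) and (1), $C$ contains at most one vertex of each set $\pi^{-1}(z)$. So $|C\cap T|\le|Z|$.

Since $X$ avoids $p_1,\dots,p_i$, we have $A_i\setminus X\subseteq C$. Therefore
$$\text{every path of $H$ that starts in $A_i$ and avoids $X$ lies in $C$.} \tag{2}$$
In particular, $X\cup(C\cap T)$ meets every $A_i$–$T$ path, so $f(i)\le k+|Z|$. As $p_{i+1}\notin K$, it follows that
$$f(i)=f(i+1).$$

### Step 4. Push the solution past $p_{i+1}$

Let $S$ be a minimum set meeting all $A_{i+1}$–$T$ paths in $H$. Let $R$ be the set of vertices reachable from $A_{i+1}\setminus S$ in $H-S$. Then $R$ avoids $T$, so $R\subseteq V(G)\setminus Z$. Every neighbour in $H$ of a vertex of $R$ lies in $R\cup S$. We claim that
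$$p_1,\dots,p_{i+1}\in R\cup Z. \tag{3}$$
Let $j\le i+1$ and $p_j\notin Z$. Then $p_j\notin T$, so any $A_{i+1}$–$T$ path containing $p_j$ continues to a neighbour of $p_j$. That neighbour is in $A_{i+1}$, so the path meets $S$ after $p_j$. By minimality, $p_j\notin S$. Hence $p_j\in R$, which proves (3).

By Menger's theorem, $|S|=f(i+1)=f(i)$, so there are $|S|$ disjoint $A_i$–$T$ paths. Each meets $S$, because $A_i\subseteq A_{i+1}$, and so each contains exactly one vertex of $S$. Stop each path at that vertex. This gives disjoint paths $Q_s$, for $s\in S$, where $Q_s$ runs from $A_i$ to $s$ inside $R\cup\{s\}$. Put
$$X'=\bigl(X\setminus(R\cup S)\bigr)\ \cup\ \{\,\pi(s): s\in S,\ Q_s\text{ meets }X\,\}.$$
The paths $Q_s$ are disjoint and lie in $R\cup S$, so $|X'|\le|X|$. Since $s$ lies on $Q_s$, we have $X\setminus R\subseteq X'$. Since $\pi(S)\subseteq S\cup Z$, we have $X'\cap R=\emptyset$.

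**$X'$ is a feedback set.** Define $\lambda'$ on $G-X'$ to be $\psi$ on $R$ and $\lambda$ elsewhere. This is well defined because $X\setminus R\subseteq X'$. An edge of $G-X'$ with no end in $R$ is satisfied by $\lambda$, and hence by $\lambda'$.

Now let $uv$ be an edge of $G-X'$ with $u\in R$. Since $u\notin Z$, this edge appears in $H$ as $uw$, where $\pi(w)=v$ and $w\in R\cup S$. By (a), it suffices to show that $\lambda'(v)=\psi(w)$.

* If $w\in R$, then $v=w$, and this is the definition of $\lambda'$.
* If $w\in S$, then $v\notin R$. Moreover, $Q_w$ avoids $X$, because $v=\pi(w)\notin X'$. So $w\in C$ by (2), and (1) gives $\lambda'(v)=\lambda(v)=\psi(w)$.

Thus $\lambda'$ satisfies all edges of $G-X'$, and $X'$ is a solution by (F3).

Like every solution, $X'$ avoids $K\supseteq Z$. It also avoids $R$. By (3), its first vertex on $P$ comes after $p_{i+1}$, contradicting the choice of $X$. ∎

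## 4. Proof of the theorem

Given a labelled graph $G$, a feedback set $Z$ and a budget $\ell\ge0$, the procedure $\mathrm{Branch}(G,Z,\ell)$ does the following.

1. If $G$ has no non-null cycle, return $\emptyset$. Otherwise, if $\ell=0$, fail.
2. Compute the set $K$ of the lemma for $(G,Z,\ell)$.
3. For each $v\in K$, call $\mathrm{Branch}(G-v,\,Z\setminus\{v\},\,\ell-1)$. If a call returns a set $X$, return $X\cup\{v\}$. If all calls fail, fail.

By the lemma and induction on $\ell$, the procedure returns a feedback set of size at most $\ell$ if one exists, and fails otherwise. If $\ell=k$ and $|Z|\le k+1$, the recursion has depth at most $k$, and each call makes at most $k+2(k+1)=3k+2$ recursive calls. So it takes time $O^*((3k+2)^k)$. Run depth first, it uses polynomial space.

To supply $Z$, order the vertices as $v_1,\dots,v_n$, let $G_j=G[\{v_1,\dots,v_j\}]$, and set $X_0=\emptyset$. For $j=1,\dots,n$, compute
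$$X_j=\mathrm{Branch}(G_j,\ X_{j-1}\cup\{v_j\},\ k).$$
The second argument is a feedback set of $G_j$ of size at most $k+1$. If some call fails, then $G_j$ has no feedback set of size at most $k$, and hence neither does $G$. Otherwise $X_n$ is the required set. ∎

**Remark.** The proof never uses finiteness of $\Sigma$, and every group element the algorithm computes is a product of at most $n$ input labels. So it also covers, unchanged, the extension noted in [2] to infinite groups whose word problem is solvable in polynomial time.

## References

[1] J. Chen, Y. Liu and S. Lu. An improved parameterized algorithm for the minimum node multiway cut problem. *Algorithmica* 55 (2009), 1–13.

[2] M. Cygan, M. Pilipczuk and M. Pilipczuk. On group feedback vertex set parameterized by the size of the cutset. *Algorithmica* 74 (2016), 630–642. arXiv:1112.6255.

[3] S. Guillemot. FPT algorithms for path-transversal and cycle-transversal problems. *Discrete Optimization* 8 (2011), 61–71.

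[4] Y. Iwata, M. Wahlström and Y. Yoshida. Half-integrality, LP-branching, and FPT algorithms. *SIAM Journal on Computing* 45 (2016), 1377–1411. arXiv:1310.2841.

[5] Y. Iwata, Y. Yamaguchi and Y. Yoshida. 0/1/all CSPs, half-integral $A$-path packing, and linear-time FPT algorithms. *FOCS 2018*. arXiv:1704.02700.

[6] E. J. Kim, T. Masařík, M. Pilipczuk, R. Sharma and M. Wahlström. On weighted graph separation problems and flow-augmentation. arXiv:2208.14841.

[7] S. Kratsch and M. Wahlström. Representative sets and irrelevant vertices: new tools for kernelization. *Journal of the ACM* 67 (2020). Preliminary version in *FOCS 2012*.

[8] E. Lee and M. Wahlström. LP-branching algorithms based on biased graphs. arXiv:1610.06060. Preliminary version by M. Wahlström in *SODA 2017*.

[9] D. Marx. Parameterized graph separation problems. *Theoretical Computer Science* 351 (2006), 394–406.

[10] B. Reed, K. Smith and A. Vetta. Finding odd cycle transversals. *Operations Research Letters* 32 (2004), 299–301.

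[11] A. Schrijver. *Combinatorial Optimization: Polyhedra and Efficiency*. Springer, 2003.
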